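\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\HeadText}{}
\theoremstyle{definition}
\newtheorem{BoldHead}[equation]{\HeadText}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newenvironment{topic}[1]
  {\renewcommand{\HeadText}{#1}\begin{BoldHead}}{\end{BoldHead}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\opA}{\mathcal{A}}
\newcommand{\opC}{\mathcal{C}}
\newcommand{\opI}{\mathcal{I}}
\newcommand{\opO}{\mathcal{O}}
\newcommand{\opP}{\mathcal{P}}
\newcommand{\opQ}{\mathcal{Q}}
\newcommand{\opS}{\mathcal{S}}
\newcommand{\opW}{\mathcal{W}}
\newcommand{\catC}{\mathbf{C}}
\newcommand{\catE}{\mathbf{E}}
\newcommand{\catK}{\mathbf{K}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Maph}{\operatorname{Map}^{\mathrm{h}}}
\newcommand{\Hom}{\operatorname{Hom}}
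\newcommand{\holim}{\operatorname{holim}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{Convex regions and maps between operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dwyer--Hess and Turchin which
identifies the homotopy totalization of a reduced multiplicative operad with
the double loops on a space of derived operad maps. The proof draws each tree
as a union of convex regions in the plane. It produces both loop coordinates
at once and uses no bimodules.
\end{abstract}
\maketitle

\section{Introduction}

Fix $m\ge4$ and consider the \emph{long knots} in $\R^m$, that is, the smooth
embeddings $\R\to\R^m$ which are standard near infinity. Sinha \cite{sinha}
showed that the space of long knots equipped with a null homotopy of the unit
tangent map is the homotopy limit of a cosimplicial space. This cosimplicial
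space is an instance of a construction of McClure and Smith \cite{MS}, which
starts from an operad $\opO$ receiving a map from the associative operad
$\opA$ and produces a cosimplicial space $\opO^\bullet$. In Sinha's case
$\opO$ is a model for the little $m$-disks.

Dwyer and Hess \cite{DH}, and independently Turchin \cite{turchin}, found a
double delooping of $\holim\opO^\bullet$, and with it a double delooping of
Sinha's knot space. Our purpose is to give a short proof of their theorem.

\begin{thm}\label{Main} (\S\ref{SMain})
Suppose that $\omega\colon\opA\to\opO$ is a map of operads of simplicial
sets, and that $\opO(0)$ and $\opO(1)$ are weakly contractible. Then there is
a chain of weak homotopy equivalences
\[
   \holim\opO^\bullet\ \sim\ \Omega^2\Maph(\opA,\opO)_\omega\,,
\]
natural in $(\opO,\omega)$.
\end{thm}

Several proofs are known. Dwyer and Hess compare maps of monoids with maps of
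bimodules in a general monoidal category, and apply the comparison twice.
Turchin builds explicit cofibrant models of $\opA$ as an operad, as a
bimodule, and as a weak bimodule; the codegeneracies call for a separate and
more technical construction. Batanin and De~Leger \cite{BDL} develop a theory
of cofinality for polynomial monads. The closest in aim to the present paper
is De~Leger \cite{DL}, who obtains both loops in one step. He does so from a
cofinal map out of a polynomial monad whose algebras consist of two operads,
two bimodules and an infinitesimal bimodule. For higher dimensional analogs
see \cite{BW}, \cite{duc}, \cite{DT} and \cite{DL2}.

The proof below needs the model structure on operads which enters into the
statement, and the textbook properties of homotopy limits listed in
\ref{Facts}. It involves no bimodules, no left properness and no particular
resolution of $\opA$, and it treats codegeneracies together with cofaces.

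\begin{topic}{Details of the statement}\label{Details}
Operads are nonsymmetric, with a level $\opP(n)$ for each $n\ge0$, a unit
$1\in\opP(1)$, and compositions written $p\circ_iq$ or $p(q_1,\dots,q_n)$.
The level of an element $p$ is $\#p$. Each $\opA(n)$ is a point. Operads of
simplicial sets form a simplicial model category with levelwise equivalences
and fibrations \cite[7.1]{rezk}.

Throughout the paper $X$ is the topological operad $|\opO|$. We take
$\Maph(\opA,\opO)$ to be $\Map(\opW,\Sing X)$, where $\opW\to\opA$ is a
cofibrant replacement. The map $\omega$ gives each $X(n)$ a basepoint $*$,
and composites of basepoints are basepoints. The cosimplicial space
$X^\bullet=|\opO^\bullet|$ has $X(n)$ in degree $n$, and a monotone map
$\theta\colon[n]\to[m]$ acts by
\begin{equation}\label{Cosimplicial}
   \theta_*x=*\circ_{\theta(0)+1}x(*,\dots,*)\,.
\end{equation}
Here the $j$th inner basepoint has level $\theta(j)-\theta(j-1)$, and the
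outer one has the level which puts the result in $X(m)$. We read
$\holim\opO^\bullet$ in the homotopy invariant sense, as $\holim X^\bullet$.
\end{topic}

\begin{topic}{Method of proof}
Moving $\Omega^2$ inside the mapping space leads to the operad $\Omega^2X$,
in which double loops are composed pointwise. If two double loops have
disjoint supports, then at each point of the plane one of them takes the
value $*$, and so their composite is computed by the operators
\ref{Cosimplicial} alone. As in the Eckmann--Hilton argument, there is room
in the plane to keep the supports disjoint. We construct an operad $\opQ$
whose elements of level $n$ are double loops in $X(n)$ supported on convex
regions with $n+1$ straight sides; composition sets two regions side by side.

\begin{thm}\label{StepOne} (\S\ref{SRegions})
There are natural levelwise equivalences of topological operads
$\Omega^2X\to\opS\leftarrow\opQ$.
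\end{thm}

On the other side, we attach to each operad of sets $\opP$ a category
$\catK(\opP)$ over $\Delta$, and a space $F(\opP)$ which is a relative
homotopy limit of $X^\bullet$ over this category (\ref{DefineF}). Up to
cofinality, $\catK(\opA)$ is $\Delta$, while for a free operad $\catK(\opP)$
is made of one $(n+1)$-gon for each generator of level $n$. Matching these
polygons with the convex regions gives the second step.

\begin{thm}\label{StepTwo} (\S\ref{SFree})
There is a map $\Hom(\opP,\opQ)\to F(\opP)$, natural in the operad of sets
$\opP$ and in $(\opO,\omega)$, which is an equivalence if $\opP$ is free.
\end{thm}

Theorem \ref{Main} follows on applying \ref{StepOne} and \ref{StepTwo} to
$\opW$, one simplicial degree at a time.
\end{topic}

\begin{topic}{Further comments}
The hypothesis on $\opO(0)$ and $\opO(1)$ is used only in the last line of
the proof. What we actually show is the following, a one-step counterpart of
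the two fibration sequences in \cite{DH} and \cite[12.1]{BDL}.

\begin{thm}\label{General} (\S\ref{SMain})
For any operad map $\omega\colon\opA\to\opO$, the space
$\Omega^2\Maph(\opA,\opO)_\omega$ is naturally equivalent to the fibre, over
the basepoint, of the restriction fibration
\[
  \holim X^\bullet\to\holim\bigl(d^0,d^1\colon X(0)\rightrightarrows X(1)\bigr)\,.
\]
\end{thm}

Several ingredients are borrowed. The category $\catK(\opP)$ is the planar
form of the twisted arrow category of Hoang \cite{hoang} and Burkin
\cite{burkin}, with one object added. Both authors identify the twisted arrow
category of the associative operad with $\Delta$, and Hoang uses these
categories to describe the Quillen cohomology of operads. The operad $\opS$
is a semidirect product in the sense of Salvatore and Wahl \cite{SW}. The
duality between planar trees and dissected polygons is classical, and is
basic to the theory of $2$-Segal spaces \cite{DK}, \cite{walde}. A reduction
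to free operads by simplicial resolution occurs in \cite[\S5]{DH}. Finally,
the starting point of \cite{turchin} is the observation that the cells which
build the two sides of \ref{Main} differ in dimension by two; our polygons
account for this difference.
\end{topic}

\begin{topic}{Notation and terminology}
\emph{Space} means compactly generated space, \emph{equivalence} means weak
homotopy equivalence, and \emph{fibration} means Serre fibration. We put
$S^2=\R^2\cup\{\infty\}$ and $\Omega^2Y=\Map_*(S^2,Y)$. The classifying space
of a category $\catC$ is $B\catC$, and over categories are written $\catC/c$
or $\phi/c$. If $\opP$ is an operad of sets and $Y$ is a topological operad,
$\Hom(\opP,Y)\subset\prod_{p\in\opP}Y(\#p)$ is the space of operad maps. When
$\opP$ is free on a graded set $V$, this is $\prod_{v\in V}Y(\#v)$. The
initial operad $\{1\}$ is denoted $\opI$.
\end{topic}

\noindent\emph{Organization of the paper.}
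Section \ref{SHolim} introduces $\catK(\opP)$ and proves the two cofinality
statements. Sections \ref{SRegions} and \ref{SFree} contain the plane
geometry, and \S\ref{SMain} carries out the resolution argument.

\section{Homotopy limits}\label{SHolim}

This section defines $F(\opP)$, and simplifies the homotopy limit involved
when $\opP$ is $\opA$ or is free.

\begin{topic}{Standard facts}\label{Facts}
For a diagram of spaces $Y$ on a small category $\catC$, $\holim_{\catC}Y$ is
the space of families of maps $B(\catC/c)\to Y(c)$ natural in $c$. It is also
the totalization of the \emph{cosimplicial replacement}
$r\mapsto\prod_{c_0\to\dots\to c_r}Y(c_r)$. We use the following facts from
\cite[X, XI]{BK}, transported to spaces by $\Sing$.
\begin{enumerate}
\item Homotopy limits preserve objectwise equivalences and fibrations. They
commute with fibres, with $\Omega^2$, and with each other.
\item If the matching maps of a cosimplicial space $Y$ are fibrations, the
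natural map $\Tot Y\to\holim Y$ is an equivalence. In all of our examples,
cosimplicial replacements included, $Y^k$ is a product indexed by
$k$-simplices, and the matching map is the projection onto the factors
indexed by the degenerate ones.
\item For a subcategory $\catC'\subset\catC$, the restriction
$\holim_{\catC}Y\to\holim_{\catC'}Y$ is a fibration. (The relative matching
maps of the cosimplicial replacements are again projections.)
\item Call $\phi\colon\catC'\to\catC$ \emph{left cofinal} if every
$B(\phi/c)$ is contractible. In this case
$\holim_{\catC}Y\to\holim_{\catC'}Y\phi$ is an equivalence.
\end{enumerate}
\end{topic}

\begin{topic}{The category $\catK(\opP)$}\label{DefineF}
Let $\opP$ be an operad of sets. The objects of $\catK(\opP)$ are the
elements of $\opP$ and one extra object $\bullet$. For $p\in\opP(n)$ and
$q\in\opP(m)$, a morphism $u\colon p\to q$ is a tuple $(a,i,b_1,\dots,b_n)$,
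with $a,b_j\in\opP$, such that
\[
    q=a\circ_ip(b_1,\dots,b_n)\,.
\]
Morphisms are composed by substituting one expression
$a\circ_i(-)(b_1,\dots,b_n)$ into another and regrouping by the operad
axioms. Every morphism is then a composite of \emph{elementary} ones, of the
form $p\to p\circ_ib$ or $p\to a\circ_ip$. The morphism $u$ determines,
functorially, a monotone map
\[
   \theta_u\colon[n]\to[m]\,,\qquad \theta_u(j)=i-1+\#b_1+\dots+\#b_j\,.
\]
A morphism $\bullet\to p$, called a \emph{corner} of $p$, is an element
$j\in[n]$; its composite with $u$ is $\theta_u(j)$. The only morphism into
$\bullet$ is the identity. Sending $p$ to $[\#p]$ and $\bullet$ to $[0]$
gives a functor $\pi\colon\catK(\opP)\to\Delta$, and we put
\[
    H(\opP)=\holim_{\catK(\opP)}X^\bullet\pi\,.
\]
The subcategory $\catK(\opI)\subset\catK(\opP)$ is
$\bullet\rightrightarrows1$, and $\pi$ identifies it with
$d^0,d^1\colon[0]\rightrightarrows[1]$. Define $F(\opP)$ to be the fibre of
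the fibration $H(\opP)\to H(\opI)$ over the family which is constant at the
basepoints. Both $H$ and $F$ are contravariant functors of $\opP$.
\end{topic}

\begin{lem}\label{CofinalA}
The functor $\pi\colon\catK(\opA)\to\Delta$ is left cofinal.
\end{lem}

\begin{proof}
Let $q$ be the element of $\opA(m)$. Since elements of $\opA$ are determined
by their levels, $\pi$ gives for each object $p$ a bijection between
morphisms $p\to q$ and monotone maps $\pi(p)\to[m]$. Thus $q$ provides a
terminal object of $\pi/[m]$.
\end{proof}

Now let $\opP$ be free on $V$. Its elements are the planar rooted trees with
vertices labeled by $V$, the unit being the tree with one edge and no vertex.
Morphisms $1\to q$ correspond to edges of $q$ (root and leaves included), and
for $v\in V$ morphisms $v\to q$ correspond to vertices of $q$ labeled $v$.
Let $\catE\subset\catK(\opP)$ be the full subcategory on $\bullet$, $1$, and
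the elements of $V$.

\begin{lem}\label{CofinalFree}
If $\opP$ is free, the inclusion $\catE\to\catK(\opP)$ is left cofinal.
\end{lem}

\begin{proof}
We show that $B(\catE/q)$ is contractible, by induction on the number of
vertices of $q$. If $q\in\catE$ there is a terminal object. Otherwise cut $q$
at an inner edge to write $q=q'\circ_iq''$, where $q'$ and $q''$ have fewer
vertices. The $i$th leaf of $q'$ and the root of $q''$ give a commutative
square
\[
\begin{array}{ccc}
 1&\longrightarrow&q''\\
 \downarrow&&\downarrow\\
 q'&\longrightarrow&q
\end{array}
\]
For each $e\in\catE$, the sets of morphisms from $e$ into this square form a
pushout whose left vertical map is injective. Indeed, the vertices of $q$ are
those of $q'$ and those of $q''$. The same goes for edges, with one pair
identified. It also goes for corners, with the corners $i-1$ and $i$ of $q'$
identified with the corners $0$ and $\#q''$ of $q''$ respectively; this
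includes the case $\#q''=0$. An $r$-simplex in the nerve of $\catE/q$ is a
chain $e_0\to\dots\to e_r$ together with a morphism $e_r\to q$. Hence
$B(\catE/q)$ is the pushout of the contractible complexes
$B(\catE/q')\leftarrow B(\catE/1)\to B(\catE/q'')$, in which the left map is
the inclusion of a subcomplex.
\end{proof}

\section{Convex regions and the proof of \ref{StepOne}}\label{SRegions}

In this section we let little intervals move double loops around the plane,
and then restrict the supports of the loops.

\begin{topic}{The operad $\opS$}
Let $G$ be the contractible group of maps $g(x)=\lambda x+\beta$ of $\R$ with
$\lambda>0$, and let $\gamma(x)=(x,x^2)$. The formula
\[
   g(x,y)=(\lambda x+\beta,\ \lambda^2y+2\lambda\beta x+\beta^2)
\]
defines an action of $G$ on $\R^2$ by \emph{affine} maps, with
$g\gamma(x)=\gamma(gx)$. So $G$ acts on $S^2$, and hence by operad
automorphisms on $\Omega^2X$. The semidirect product $\opS$ is the operad
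with $\opS(n)=G^n\times\Omega^2X(n)$ and
$(c,\varphi)\circ_i(d,\psi)=(c\circ_id,\chi)$, where
\begin{align*}
  c\circ_id&=(c_1,\dots,c_{i-1},\,c_id_1,\dots,c_id_l,\,c_{i+1},\dots,c_n)\,,\\
  \chi(z)&=\varphi(z)\circ_i\psi(c_i^{-1}z)\,.
\end{align*}
The map $\varphi\mapsto((1,\dots,1),\varphi)$ is an operad map
$\Omega^2X\to\opS$, and it is a levelwise equivalence because $G$ is
contractible.
\end{topic}

\begin{topic}{The operad $\opQ$}\label{DefineQ}
The little intervals operad \cite{BV} has as $\opC(n)\subset G^n$ the set of
all $c$ with
\[
  0\le c_1(0)<c_1(1)\le c_2(0)<\dots\le c_n(0)<c_n(1)\le1\,.
\]
Removing the open intervals $(c_i(0),c_i(1))$ from $[0,1]$ leaves $n+1$
disjoint closed intervals $J_0,\dots,J_n$, possibly points, which we call the
\emph{gaps} of $c$. Let $D(c)$ be the convex hull of the \emph{arcs}
$\gamma(J_0),\dots,\gamma(J_n)$. Explicitly,
\[
   D(c)=\{(x,y): 0\le x\le1,\ \ell_c(x)\le y\le x\}\,,
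\]
where $\ell_c$ is the continuous convex function which equals $x^2$ on the
gaps and is affine on each $c_i[0,1]$. For the unit $1\in\opC(1)$, $D(1)$ is
the segment from $\gamma(0)$ to $\gamma(1)$. For every other $c$, convexity
gives $\ell_c(x)<x$ for $0<x<1$. Then $D(c)$ is a disk, bounded by the $n+1$
arcs and by $n+1$ \emph{chords}, namely $D(1)$ and $c_1D(1),\dots,c_nD(1)$.

Let $\opQ(n)\subset\opS(n)$ be the subspace of pairs $(c,\varphi)$ such that
$c\in\opC(n)$ and $\varphi=*$ outside the interior of $D(c)$ in $\R^2$. The
unit of $\opS$ lies in $\opQ(1)$, so the next lemma shows that $\opQ$ is a
suboperad.
\end{topic}

\begin{lem}\label{Glue}
If $(c,\varphi)$ and $(d,\psi)$ lie in $\opQ$, so does their composite
$(c\circ_id,\chi)$. Moreover,
\[
  \chi(z)=\varphi(z)\circ_i*\ \ \text{for }z\in D(c)\,,\qquad
  \chi(c_iz)=*\circ_i\psi(z)\ \ \text{for }z\in D(d)\,.
\]
\end{lem}

\begin{proof}
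The gaps of $c$, and the images under $c_i$ of the gaps of $d$, lie in gaps
of $c\circ_id$. So $D(c\circ_id)$ contains $D(c)$ and $c_iD(d)$, which gives
the first statement. The region $D(c)$ lies on or above the line through
$\gamma(c_i(0))$ and $\gamma(c_i(1))$, and $c_iD(d)$ lies on or below it.
Thus neither region meets the interior of the other, which gives the
formulas.
\end{proof}

\begin{lem}\label{Fibre}
For any $c'\ne1$ in $\opC(n)$, the fibre $\Map_*(D(c')/\partial D(c'),X(n))$
of $\opQ(n)\to\opC(n)$ over $c'$ is a deformation retract of $\opQ(n)$.
\end{lem}

\begin{proof}
Define a surjection $h_c\colon[0,1]^2\to D(c)$, depending continuously on
$c$, by $h_c(x,t)=(x,(1-t)\ell_c(x)+tx)$. If $c\ne1$ it carries boundary to
boundary and is a homeomorphism on interiors. Hence
$(c,\varphi)\mapsto(c,\varphi h_c)$ is a continuous bijection from $\opQ(n)$
to the space of pairs $(c,\psi)$ in which $c\in\opC(n)$, the map
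$\psi\colon[0,1]^2\to X(n)$ is $*$ on the boundary, and $\psi=*$ if $c=1$.

The inverse is continuous too. Given a family $(c^k,\psi^k)$ parametrized by
a compact Hausdorff space $K$, the corresponding function
$(k,z)\mapsto\varphi^k(z)$ is continuous on the closed set where
$z\in D(c^k)$, since this is a quotient of $K\times[0,1]^2$. It is constant
on the closed set where $z$ is not interior to $D(c^k)$, and these two sets
cover $K\times S^2$.

With the endpoints of the intervals as coordinates, $\opC(n)$ is convex, and
$1$ is an extreme point of $\opC(1)$. So we may keep $\psi$ fixed and slide
$c$ along the segment to $c'$, which avoids $1$ at all positive times.
\end{proof}

\begin{proof}[Proof of \ref{StepOne}]
It remains to see that $\opQ(n)\to G^n\times\Omega^2X(n)$ is an equivalence.
By \ref{Fibre} we may restrict to the fibre over some $c\ne1$. There the map
to $\Omega^2X(n)$ is induced by the collapse $S^2\to D(c)/\partial D(c)$,
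which is a pointed homotopy equivalence.
\end{proof}

\section{Barycenters and the proof of \ref{StepTwo}}\label{SFree}

Let $\opP$ be an operad of sets and $f\colon\opP\to\opQ$ an operad map,
written $f(p)=(c^p,\varphi^p)$. We will obtain a point of $F(\opP)$ by
evaluating the loops $\varphi^p$ at weighted averages of points in the plane.

For a morphism $u=(a,i,b_1,\dots,b_n)\colon p\to q$ of $\catK(\opP)$, let
$g_u\in G$ be the $i$th entry of $c^a$. Then $g_{u'u}=g_{u'}g_u$, the map
$g_u$ carries the $j$th gap of $c^p$ into the $\theta_u(j)$th gap of $c^q$
(and so $D(c^p)$ into $D(c^q)$), and
\begin{equation}\label{Local}
   \varphi^q(g_uz)=(\theta_u)_*\varphi^p(z)\qquad\text{for }z\in D(c^p)\,.
\end{equation}
The last two assertions are stable under composition, so it is enough to
check them for elementary morphisms. For these the first is clear, and the
second is \ref{Glue} combined with \ref{Cosimplicial}.

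\begin{topic}{The comparison map}\label{Comparison}
Let $o$ be the midpoint of the segment $D(1)$; it lies in every $D(c)$. A
point of $B(\catK(\opP)/q)$ is given by a chain $p_0\to\dots\to p_r\to q$ and
weights $t_0,\dots,t_r\ge0$ with sum $1$. The copies of $\bullet$, if any,
come first in the chain; let $s$ be their total weight. In the sums below $j$
runs over the remaining indices, and $g_j\in G$ is the element attached to
$p_j\to q$.

Suppose that $s<1$. If $p_0=\bullet$, the chain selects a corner of each
$p_j$ and of $q$, and so a gap of each $c^{p_j}$ and of $c^q$. Let $x_j$ be
the midpoint of the selected gap of $c^{p_j}$, and put
\begin{equation}\label{Zeta}
   x=\frac{1}{1-s}\sum_jt_j\,g_j(x_j)\,,\qquad
   \zeta=s\,\gamma(x)+\sum_jt_j\,g_j(o)\,.
\end{equation}
If $p_0\ne\bullet$, omit the term $s\,\gamma(x)$. By convexity, $x$ lies in
the selected gap of $c^q$, and $\zeta$ lies in $D(c^q)$. Define
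\[
  \xi_q\colon B(\catK(\opP)/q)\to X^\bullet\pi(q)
\]
to take the value $\varphi^q(\zeta)$ if $s<1$, and $*$ if $s=1$. In
particular $\xi_\bullet=*$.

This is well defined, since $\zeta$ is unchanged if we delete an object of
weight $0$ or merge two objects joined by an identity. It is jointly
continuous in $f$ and the weights. This is clear where $s<1$. Near $s=1$,
regard $x$ in the formula for $\zeta$ as a free variable in the compact space
$[0,1]$. Then $\varphi^q(\zeta)$ is continuous in $(f,t,x)$, and it equals
$*$ for all $x$ when $s=1$, because the parabola misses the interior of
$D(c^q)$. So it tends to $*$ uniformly in $x$.

The maps $\xi_q$ are natural in $q$. For a morphism $u\colon q\to q'$ between
elements of $\opP$, composition with $u$ replaces $\zeta$ by $g_u\zeta$,
since $g_u$ is affine and commutes with $\gamma$; now apply \ref{Local}. For
a morphism $\bullet\to q'$, both sides are constant at $*$. Thus
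$\xi\in H(\opP)$. Finally $\xi_1=*$, since $\varphi^1=*$, and so
$\xi\in F(\opP)$. We have constructed a map
\[
   \Hom(\opP,\opQ)\to F(\opP)\,,\qquad f\mapsto\xi\,,
\]
and the formulas show that it is natural in $\opP$ and in $(\opO,\omega)$.
\end{topic}

\begin{proof}[Proof of \ref{StepTwo}]
Let $\opP$ be free on $V$. By \ref{CofinalFree} and \ref{Facts}(3),(4),
restriction is an equivalence from $F(\opP)$ to the fibre $F'$ of
$\holim_{\catE}X^\bullet\pi\to H(\opI)$.

For $v\in V$ of level $n$, put $B_v=B(\catE/v)$ and
$\partial B_v=B(\catK(\opI)/v)$. The objects of $\catK(\opI)/v$ are the $n+1$
edges and the $n+1$ corners of $v$. The $i$th leaf receives morphisms from
the corners $i-1$ and $i$, and the root receives morphisms from the corners
$0$ and $n$. So $\partial B_v$ is a circle made of $2n+2$ segments, also for
$n=0$, and $B_v$ is the cone on it. In $\catE$ the only morphism out of $v$
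is the identity, and therefore
\[
    F'=\prod_{v\in V}\Map_*\bigl(B_v/\partial B_v,\,X(\#v)\bigr)\,.
\]
The restriction of $\xi_v$ to $B_v$ depends only on $f(v)$. Hence
$\Hom(\opP,\opQ)\to F'$ is a product of maps
$\opQ(n)\to\Map_*(B_v/\partial B_v,X(n))$, one for each $v$. By \ref{Fibre}
it is enough to show that each of these is an equivalence on the fibre over
some $c\ne1$.

Let $\bar D$ be the disk obtained from $D(c)$ by collapsing each of the $n+1$
arcs to a point. Its boundary is the union of the chords, and
$\bar D/\partial\bar D=D(c)/\partial D(c)$. As $s\to1$, the point $\zeta$ of
\ref{Zeta} approaches the arc over the selected gap, so $\zeta$ extends to a
continuous map $B_v\to\bar D$. This map sends the corners of $v$ to the
collapsed arcs, the edges of $v$ to the midpoints $o,c_1(o),\dots,c_n(o)$ of
the chords, and the $2n+2$ segments of $\partial B_v$ linearly onto the
$2n+2$ half chords. It is thus a map of disks which restricts to a
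homeomorphism of boundaries, and so it induces a pointed homotopy equivalence
$B_v/\partial B_v\to D(c)/\partial D(c)$. The map in question is composition
with this equivalence.
\end{proof}

\section{The main theorem}\label{SMain}

We now prove \ref{General} and \ref{Main}. Choose the cofibrant replacement
$\opW\to\opA$ by the small object argument, so that $\opW$ is built from
$\opI$ by attaching cells $\partial\Delta[d]\to\Delta[d]$ freely in various
levels. In simplicial degree $k$, such a cell adjoins one free generator for
each surjection $[k]\to[d]$. So the operad of sets $\opW_k$ formed by the
$k$-simplices is free, and degeneracies carry generators to generators. Two
lemmas let us work one degree at a time.

\begin{lem}\label{ResolveMap}
There is a natural equivalence
\[
  \Maph(\opA,\opO)\sim\holim_k\Hom(\opW_k,X)\,,
\]
which takes $\omega$ to the point given by the maps $\opW_k\to\opA\to X$.
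\end{lem}

\begin{lem}\label{ResolveF}
The map $F(\opA)\to\holim_kF(\opW_k)$ induced by $\opW\to\opA$ is an
equivalence.
\end{lem}

\begin{proof}[Proof of \ref{General} and \ref{Main}]
By \ref{ResolveMap}, $\Omega^2\Maph(\opA,\opO)_\omega$ is equivalent to
$\holim_k\Hom(\opW_k,\Omega^2X)$. Since each $\opW_k$ is free, \ref{StepOne}
and \ref{StepTwo} give degreewise equivalences of cosimplicial spaces
\[
  \Hom(\opW_k,\Omega^2X)\to\Hom(\opW_k,\opS)\leftarrow
  \Hom(\opW_k,\opQ)\to F(\opW_k)\,.
\]
Taking homotopy limits and using \ref{ResolveF}, we find
\[
   \Omega^2\Maph(\opA,\opO)_\omega\sim F(\opA)\,.
\]
By \ref{CofinalA}, $\holim X^\bullet\to H(\opA)$ is an equivalence. It is a
map of fibrations over $H(\opI)$, so $F(\opA)$ is equivalent to the fibre of
$\holim X^\bullet\to H(\opI)$. All of the maps used are natural in
$(\opO,\omega)$, and this proves \ref{General}. If $\opO(0)$ and $\opO(1)$
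are weakly contractible then so is $H(\opI)$, and \ref{Main} follows.
\end{proof}

\begin{proof}[Proof of \ref{ResolveMap}]
For a topological operad $Y$, an operad map $\opW\to\Sing Y$ is the same as a
family of maps $\Delta^k\to\Hom(\opW_k,Y)$ compatible with the cosimplicial
operators. Taking $Y=\Map(\Delta^r,X)$ for all $r$ gives
\[
   \Map(\opW,\Sing X)\cong\Sing\Tot\Hom(\opW_\bullet,X)\,.
\]
The space $\Hom(\opW_k,X)$ is a product indexed by the generators of
$\opW_k$, and its matching map is the projection onto the factors indexed by
the degenerate generators. Now apply \ref{Facts}(2).
\end{proof}

\begin{proof}[Proof of \ref{ResolveF}]
Say that a contravariant functor $T$ from operads of sets to spaces
\emph{descends} if $T(\opA)\to\holim_kT(\opW_k)$ is an equivalence. The
constant functor $H(\opI)$ descends, since $B\Delta$ is contractible, so by
\ref{Facts}(1) it is enough to show that $H$ does. By \ref{Facts}(2),
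$H(\opP)$ is naturally equivalent to the homotopy limit of the cosimplicial
replacement
\[
   \Pi^r(\opP)=\prod_{p_0\to\dots\to p_r\text{ in }\catK(\opP)}
   X^\bullet\pi(p_r)\,.
\]
Since homotopy limits commute with each other, it is enough to show that each
$\Pi^r$ descends.

Fix a chain $\sigma$ of length $r$ in $\catK(\opA)$, and let $X_\sigma$ be
the value of $X^\bullet\pi$ on its last object. A lift of $\sigma$ to
$\catK(\opP)$ is specified by its first object other than $\bullet$, together
with the entries $a$, $b_j$ of the subsequent morphisms. These are arbitrary
elements of $\opP$ whose levels are prescribed by $\sigma$. So the set of
lifts is, naturally in $\opP$, a finite (possibly empty) product
$\opP(\sigma)=\opP(n_1)\times\dots\times\opP(n_l)$, and
\[
   \Pi^r(\opW_k)=\prod_\sigma\Map\bigl(\opW_k(\sigma),X_\sigma\bigr)\,.
\]
By \ref{Facts}(2), the homotopy limit of this over $k$ is equivalent to its
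totalization $\prod_\sigma\Map(|\opW(\sigma)|,X_\sigma)$, which contains
$\Pi^r(\opA)=\prod_\sigma X_\sigma$ as the constant maps. Each
$|\opW(\sigma)|$ is contractible, because each $|\opW(n)|$ is, and so this
inclusion is an equivalence.
\end{proof}

\end{document}
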